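\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}}
\newcommand{\Dfl}{\mathsf{D}_{\mathsf{fl}}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\idn}{\mathfrak{n}}
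\newcommand{\kos}{/\!\!/}
\newcommand{\lot}{\otimes^{\mathsf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\Ais}{Ais}

\begin{document}

\title[$t$-structures over a Noetherian base]{$t$-structures on bounded derived categories over a Noetherian base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian ring and $\T$ the bounded derived category of a module-finite $R$-algebra or of a proper $R$-scheme. We prove that a $t$-structure on $\T$ is determined by the $t$-structures that it induces on the fibres of $\T$ over $\spec(R)$, and we characterize the families that occur. For an algebra over a ring with dualizing complex, and fibre hearts of finite length, the compatibility between two primes reduces to a weak Cousin condition on adjacent primes. This is a noncommutative form of Stanley's conjecture. The reduction fails for Noetherian hearts. We deduce a classification of the bounded $t$-structures over projective algebras with silting-discrete geometric fibres, and of all $t$-structures over path algebras of Dynkin quivers.
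\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Perverse $t$-structures \cite{BBD} are assembled from $t$-structures on the strata of a space. For coherent sheaves the assembly is delicate, because the functors involved in gluing destroy finite generation. Deligne and Bezrukavnikov (see \cite{AB}) and Kashiwara \cite{Ka} showed that it can be carried out when the perversity grows by zero or one along each immediate specialization. This is the \emph{weak Cousin condition}.

Stanley \cite{St} conjectured that this condition describes all $t$-structures on $\Db(\md R)$, for $R$ a commutative Noetherian ring. Alonso, Jerem\'{\i}as and Saor\'{\i}n \cite{AJS} proved the conjecture for rings with a dualizing complex, after classifying the compactly generated $t$-structures on the unbounded derived category. Their theorem has been extended to CM-excellent rings of finite dimension by Takahashi \cite{Ta}, and to tensor $t$-structures on schemes and algebraic spaces in \cite{CLMP} and \cite{La}. In all these results the datum attached to a point is an integer or $\pm\infty$.

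The situation changes when $R$ is replaced by a \emph{Noether algebra}, that is, a module-finite $R$-algebra $\Lambda$, or by a proper $R$-scheme. Now each fibre carries many $t$-structures, and most of them are unrelated to supports. Bridgeland's perverse sheaves for a flop \cite{Br} and the constant families of Abramovich and Polishchuk \cite{AP} are of this kind. So are the fibrewise $t$-structures used for stability conditions in families \cite{BLM}. Several related problems have been studied by passing to the fibres. Iyama and Kimura \cite{IK} treat torsion classes over Noether algebras. For a Dynkin quiver $Q$, Antieau and Stevenson \cite{AS} classify the localizing subcategories of $\D(RQ)$, and Sabatini \cite{Sa} its compactly generated $t$-structures. Gnedin \cite{Gn} and Fushimi \cite{Fu} compare a single fibre with its formal neighbourhood. To our knowledge, the counterpart of Stanley's problem has remained open: which families of $t$-structures on the fibres come from a $t$-structure on the bounded derived category itself?

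We solve this problem for every $R$-linear triangulated category that has finitely generated modules of morphisms and admits a bounded $t$-structure (Theorem~\ref{main}). There is no hypothesis on $R$, and the $t$-structures classified need not be bounded. A family occurs exactly when it satisfies an annihilation condition for each pair of primes $\ip\subsetneq\iq$ and a generic condition at each prime.

It remains to see whether adjacent pairs suffice, as they do in \cite{AJS}. This depends on the hearts. Let $\Lambda$ be a Noether algebra over a ring with dualizing complex, and suppose that the hearts on the fibres have finite length. The $t$-structure at $\iq$ is then given by a silting complex $M_\iq$ over the completion of $\Lambda_\iq$. Our weak Cousin condition asks that, for $\ip$ immediately below $\iq$, the heart at $\ip$ have cohomology in degrees $-1$ and $0$ with respect to $M_\iq$. We prove that it implies the annihilation conditions for all pairs (Theorem~\ref{stanley}). For Noetherian hearts adjacent pairs do not suffice, already for the Kronecker algebra over $k[[x,y]]$ (Proposition~\ref{kronecker}). We do not classify $t$-structures on arbitrary finite-dimensional algebras, so our results become explicit only when the fibres are understood.

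The paper is organized as follows. Section~\ref{s1} introduces the fibres, following Benson, Iyengar and Krause \cite{BIK}. In \S\ref{s2} we prove the general classification. Its last step is the Noetherian induction of Deligne and Bezrukavnikov. The main work is to extend an object of the aisle at one prime to an object that lies in the aisle at all primes. We do this by estimating annihilators, an idea that comes from Faltings \cite{Fa} and was applied to $t$-structures in \cite{Ta}.

In \S\ref{s3} we compute these annihilators by means of silting complexes. A silting complex lives over a completion, so its cohomological supports might be formal curves that cannot be seen from $\spec(R)$. Lemma~\ref{descent} excludes this, and it is the key to the reduction to adjacent primes in \S\ref{s4}.

In \S\ref{s5} we remove the generic condition for projective algebras with silting-discrete geometric fibres. Their bounded $t$-structures correspond to bounded families of silting complexes satisfying the weak Cousin condition (Theorem~\ref{discrete}). This applies, for instance, to integral group rings of finite groups with cyclic Sylow subgroups. Finally we list all $t$-structures on $\Db(\md RQ)$ for a Dynkin quiver $Q$ (Theorem~\ref{dynkin}). The quiver with one vertex gives back the solution of Stanley's conjecture in \cite{AJS}, which our proofs do not use.

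\section{Notation and preliminaries on fibres}\label{s1}

\noindent\textbf{Conventions.}
Throughout, $R$ is a commutative Noetherian ring. Primes $\ip\subsetneq\iq$ are \emph{adjacent} if no prime lies strictly between them. A complex is \emph{pseudo-coherent} if it is quasi-isomorphic to a bounded above complex of finite free modules. We use Nakayama's lemma in the following form. Over a local ring, the top nonzero cohomological degree of a pseudo-coherent complex is preserved by derived base change along a local homomorphism. It is also preserved by tensoring with a Koszul complex on elements of the maximal ideal.

For classes of objects in a triangulated category $\T$, we write $\CU*\CF$ for the class of objects $X$ that fit in a triangle $U\to X\to F\to U[1]$ with $U\in\CU$ and $F\in\CF$. This operation is associative. A \emph{$t$-structure} is a pair $(\CU,\CF)$ of strictly full subcategories with
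\[
\CU[1]\subset\CU,\qquad \CF[-1]\subset\CF,\qquad \Hom(\CU,\CF)=0,\qquad \T=\CU*\CF .
\]
Then $\CF=\CU^\perp$ and $\CU={}^\perp\CF$. Hence two $t$-structures with $\CU\subset\CU'$ and $\CF\subset\CF'$ are equal. A $t$-structure is \emph{algebraic} if it is bounded and all objects of its heart $\CU\cap\CF[1]$ have finite length.

\begin{para}\label{standing}
In \S\ref{s1} and \S\ref{s2}, $\T$ is an essentially small $R$-linear triangulated category such that
\begin{enumerate}
\item $\Hom(X,Y)$ is a finitely generated $R$-module for all $X,Y\in\T$;
\item $\T$ admits a bounded $t$-structure.
\end{enumerate}
These hypotheses pass to $\T^{\mathrm{op}}$. They hold for $\Db(\md\Lambda)$ if $\Lambda$ is a Noether $R$-algebra, and for the bounded derived category of coherent sheaves on a proper $R$-scheme.
\end{para}

\noindent\textbf{Fibres.}
\begin{para}\label{fibres}
For $\ip\in\spec(R)$, let $\T_\ip$ be the category with the same objects as $\T$ and with morphisms $\Hom(X,Y)_\ip$. It is triangulated, and its triangles are those isomorphic to images of triangles of $\T$ \cite[\S3]{BIK}. Write $X_\ip$ for the image of $X$. The set
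\[
\supp X:=\{\ip\,;\,X_\ip\neq0\}=\supp_R\End(X)
\]
is closed. The \emph{fibre} $\T(\ip)$ is the thick subcategory of $\T_\ip$ formed by the objects whose identity is killed by a power of $\ip$. Thus $X_\ip\in\T(\ip)$ whenever $\ip$ is minimal in $\supp X$. For $F\in\T(\ip)$ and any $X$, the $R_\ip$-modules $\Hom(X_\ip,F)$ and $\Hom(F,X_\ip)$ have finite length.

The essential image of a $t$-structure on $\T$ is a $t$-structure on $\T_\ip$. Its truncation functors are $R$-linear, so they preserve $\T(\ip)$. We call the resulting $t$-structure on $\T(\ip)$ the \emph{fibre at $\ip$} of the given one.
\end{para}

\begin{lem}\label{lift}
Idempotents split in $\T(\ip)$. Every object of $\T(\ip)$ is isomorphic to some $X_\ip$ with $\supp X\subset\V(\ip)$.
\end{lem}

\begin{proof}
Fix a bounded $t$-structure on $\T$. Its fibre is bounded, and idempotents split in any triangulated category with a bounded $t$-structure \cite{LC}. Morphisms of $\T_\ip$ lift to $\T$ up to units of $R_\ip$, so the objects described in the second assertion form a triangulated subcategory. It suffices to see that it contains the heart of $\T(\ip)$. An object of that heart has the form $H_\ip$, with $H$ in the heart of $\T$ and $\ip^nH_\ip=0$ for some $n$. Take $X=H/\ip^nH$.
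\end{proof}

\begin{para}
For $s\in R$, let $X\kos s$ be a cone of $s\colon X\to X$. Its support lies in $\supp X\cap\V(s)$. For every $Y$, in $\T$ or in a localization of $\T$, there is an exact sequence
\begin{equation}\label{koszulseq}
\Hom(X[1],Y)\to\Hom(X\kos s,Y)\to\Hom(X,Y)\xrightarrow{s}\Hom(X,Y).
\end{equation}
\end{para}

\section{$t$-structures determined by families on the fibres}\label{s2}

\begin{para}\label{family}
A \emph{family} $\phi$ consists of a $t$-structure $(\CU(\ip),\CF(\ip))$ on $\T(\ip)$ for each prime $\ip$. Given a family, an object $X\in\T$ and a prime $\iq$, we define ideals of $R$ by
\[
\ia_\iq(X):=\bigcap_{F\in\CF(\iq)}\Ann_R\Hom(X_\iq,F),\qquad
\ib_\iq(X):=\bigcap_{U\in\CU(\iq)}\Ann_R\Hom(U,X_\iq).
\]
Both are contracted from $R_\iq$. Consider the subsets of $\supp X$
\[
\Sigma(X):=\{\iq\,;\,\ia_\iq(X)\neq R\},\qquad \Sigma'(X):=\{\iq\,;\,\ib_\iq(X)\neq R\},
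\]
and the classes
\[
\CU_\phi:=\{X\,;\,\Sigma(X)=\varnothing\},\qquad \CF_\phi:=\{X\,;\,\Sigma'(X)=\varnothing\}.
\]
Both classes are closed under extensions, $\CU_\phi[1]\subset\CU_\phi$, and $\CF_\phi[-1]\subset\CF_\phi$. If $\ip$ is minimal in $\supp X$ and $\ip\notin\Sigma(X)$, then $X_\ip\in\CU(\ip)$.
\end{para}

\begin{defn}
A family is \emph{admissible} if the following conditions hold for all primes $\ip$, all primes $\iq\supsetneq\ip$ and all $X\in\T$.
\begin{itemize}
\item[$(\mathrm A_{\ip,\iq})$] If $X_\ip\in\CU(\ip)$, then $\ia_\iq(X)\not\subset\ip$.
\item[$(\mathrm A'_{\ip,\iq})$] If $X_\ip\in\CF(\ip)$, then $\ib_\iq(X)\not\subset\ip$.
\item[$(\mathrm G_\ip)$] If $X_\ip\in\CU(\ip)$, then $\Sigma(X)\subset\V(s)$ for some $s\notin\ip$.
\item[$(\mathrm G'_\ip)$] If $X_\ip\in\CF(\ip)$, then $\Sigma'(X)\subset\V(s)$ for some $s\notin\ip$.
\end{itemize}
The first two are the \emph{annihilation conditions} and the last two the \emph{generic conditions}. Passing to $\T^{\mathrm{op}}$ exchanges the primed and the unprimed conditions.
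\end{defn}

\begin{para}\label{devissage}
If $X_\ip\cong Y_\ip$, then $s\cdot\mathrm{id}_X$ factors through $Y$ for some $s\notin\ip$. Hence $s\,\ia_\iq(Y)\subset\ia_\iq(X)$ for all $\iq$. A triangle $X\to Y\to Z\to X[1]$ gives $\ia_\iq(X)\,\ia_\iq(Z)\subset\ia_\iq(Y)$. The same holds for $\ib_\iq$. So each condition need only be tested on objects that generate $\CU(\ip)$ or $\CF(\ip)$ under extensions, and on one representative $X\in\T$ of each. By Lemma~\ref{lift} we may take $\supp X\subset\V(\ip)$.
\end{para}

\begin{lem}\label{koszul}
Let $X\in\T$ and $s\in R$.
\begin{enumerate}
\item $\ia_\iq(X)^2\subset\ia_\iq(X\kos s)$.
\item If $s\in\ia_\iq(X)$, then every morphism from $X_\iq$ to an object of $\CF(\iq)$ factors through $(X\kos s)_\iq$. In particular $\ia_\iq(X\kos s)\subset\ia_\iq(X)$.
\item $\Sigma(X\kos s)=\Sigma(X)\cap\V(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1) and (2) follow from \eqref{koszulseq} and $\CF(\iq)[-1]\subset\CF(\iq)$. The inclusion $\subset$ in (3) follows from (1) and $\supp(X\kos s)\subset\V(s)$. If $s\in\iq$ and $\Hom(X_\iq,F)\neq0$ with $F\in\CF(\iq)$, then $s$ acts nilpotently on this module. Its kernel is nonzero, and \eqref{koszulseq} gives the other inclusion.
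\end{proof}

\begin{lem}\label{annihilator}
Let $\phi$ be admissible, $X\in\T$ and $\iq\in\spec(R)$.
\begin{enumerate}
\item If no prime of $\Sigma(X)$ is strictly contained in $\iq$, then $\ia_\iq(X)$ contains a power of $\iq$.
\item If no prime of $\Sigma(X)$ is contained in $\iq$, then $\iq$ is not in the closure of $\Sigma(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both assertions are proved by Noetherian induction on $\supp X$.

(1) This is clear if $X_\iq\in\T(\iq)$. Otherwise there is a minimal element $\ip$ of $\supp X$ with $\ip\subsetneq\iq$. Then $X_\ip\in\CU(\ip)$, so $(\mathrm A_{\ip,\iq})$ provides $s\in\ia_\iq(X)\setminus\ip$. The object $X\kos s$ has smaller support, and it satisfies the hypothesis by Lemma~\ref{koszul}(3). Hence $\ia_\iq(X\kos s)$ contains a power of $\iq$. So does $\ia_\iq(X)$, by Lemma~\ref{koszul}(2).

(2) This is clear if $\iq\notin\supp X$. Otherwise choose $\ip\subset\iq$ minimal in $\supp X$. Then $X_\ip\in\CU(\ip)$, so $(\mathrm G_\ip)$ provides $s\notin\ip$ with $\Sigma(X)\subset\V(s)$. Now $\Sigma(X)=\Sigma(X\kos s)$, and $X\kos s$ has smaller support.
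\end{proof}

The next lemma holds for any family.

\begin{lem}\label{correction}
If $\ia_\iq(X)$ contains a power of $\iq$, then there is a triangle $X'\to X\to Y\to X'[1]$ in $\T$ with $\supp Y\subset\V(\iq)$ and $\iq\notin\Sigma(X')$.
\end{lem}

\begin{proof}
Call a morphism $f\colon X_\iq\to F$ with $F\in\CF(\iq)$ an \emph{approximation} if every morphism from $X_\iq$ to an object of $\CF(\iq)$ factors through it. Let $x_1,\dots,x_r$ generate $\iq$. Put $X_0=X$ and $X_i=X_{i-1}\kos x_i^{n_i}$, where $x_i^{n_i}\in\ia_\iq(X_{i-1})$. Such exponents exist by Lemma~\ref{koszul}(1). Then $(X_r)_\iq\in\T(\iq)$. By Lemma~\ref{koszul}(2), the morphism from $X_\iq$ to the truncation of $(X_r)_\iq$ in $\CF(\iq)$ is an approximation.

Choose an approximation $f\colon X_\iq\to F$ with $\End(F)$ of least length. We claim that every $u\in\End(F)$ with $uf=f$ is invertible. By Fitting's lemma and Lemma~\ref{lift}, $F=F_1\oplus F_2$ with $u$ invertible on $F_1$ and nilpotent on $F_2$. The component of $f$ in $F_2$ vanishes, so $F_2=0$ by minimality.

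We now use Wakamatsu's argument. Consider a triangle
\[
W\xrightarrow{i}X_\iq\xrightarrow{f}F\xrightarrow{\delta}W[1]
\]
and a morphism $g\colon W\to G$ with $G\in\CF(\iq)$. Complete $g[1]\delta$ to a triangle $G\to E\xrightarrow{v}F\to G[1]$. Then $E\in\CF(\iq)$, and $f=vh$ for some $h\colon X_\iq\to E$. Write $h=wf$. By the claim $vw$ is invertible, so $g[1]\delta=0$. Therefore $g=g'i$ for some $g'\colon X_\iq\to G$. Since $g'$ factors through $f$, we get $g=0$.

Finally write $F\cong Y_\iq$ with $\supp Y\subset\V(\iq)$, and lift a unit multiple of $f$ to a morphism $X\to Y$. Its fibre $X'$ satisfies $X'_\iq\cong W$.
\end{proof}

\begin{prop}\label{models}
Let $\phi$ be admissible. Every object of $\CU(\ip)$ is isomorphic to $X_\ip$ for some $X\in\CU_\phi$ with $\supp X\subset\V(\ip)$. The same holds for $\CF(\ip)$ and $\CF_\phi$.
\end{prop}

\begin{proof}
By duality it suffices to treat $\CU(\ip)$. Among the objects $X$ supported in $\V(\ip)$ with the given localization, choose one for which the closure $Z$ of $\Sigma(X)$ is minimal. Suppose that $Z\neq\varnothing$, and let $\iq$ be a minimal element of $Z$. By $(\mathrm G_\ip)$ we have $\ip\subsetneq\iq$.

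Lemmas~\ref{annihilator}(1) and~\ref{correction} give a morphism $X'\to X$ that is an isomorphism at all primes outside $\V(\iq)$, with $\iq\notin\Sigma(X')$. Thus $X'$ is supported in $\V(\ip)$, $X'_\ip\cong X_\ip$ and $\Sigma(X')\subset Z$. No prime of $\Sigma(X')$ is contained in $\iq$. By Lemma~\ref{annihilator}(2) the closure of $\Sigma(X')$ misses $\iq$, which contradicts the choice of $X$.
\end{proof}

\begin{thm}\label{main}
Let $R$ be a commutative Noetherian ring and let $\T$ be as in \ref{standing}. Taking fibres is a bijection from the $t$-structures on $\T$ to the admissible families. Its inverse is $\phi\mapsto(\CU_\phi,\CF_\phi)$.
\end{thm}

\begin{proof}
Let $\phi$ be the family of fibres of a $t$-structure $(\CU,\CF)$. Suppose that $X_\ip\in\CU(\ip)$, and let $X\to Y$ be the truncation of $X$ in $\CF$. Then $Y_\ip=0$, so some $s\notin\ip$ kills $\mathrm{id}_Y$. Every morphism from $X_\iq$ to an object of $\CF(\iq)$ factors through $Y_\iq$. Hence $s\in\ia_\iq(X)$ for all $\iq$, which gives $(\mathrm A_{\ip,\iq})$ and $(\mathrm G_\ip)$. By duality $\phi$ is admissible. Note also that $\CU\subset\CU_\phi$ and $\CF\subset\CF_\phi$.

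Now let $\phi$ be any admissible family. We show that $\Hom(X,Y)=0$ for $X\in\CU_\phi$ and $Y\in\CF_\phi$, by Noetherian induction on $\supp X$. Let $\ip$ be minimal in $\supp X$. Then $X_\ip\in\CU(\ip)$, so $\Hom(X,Y)_\ip=0$. Choose $s\notin\ip$ that kills $\Hom(X,Y)$. By \eqref{koszulseq} this module is a quotient of $\Hom(X\kos s,Y)$, which vanishes by induction.

Next we show that every $E\in\T$ lies in $\CU_\phi*\CF_\phi$, again by induction on the support. Let $\ip$ be minimal in $\supp E$, and take the truncation triangle of $E_\ip$ in $\T(\ip)$. By Proposition~\ref{models} its outer terms are $X_\ip$ and $Y_\ip$, with $X\in\CU_\phi$ and $Y\in\CF_\phi$ supported in $\V(\ip)$. After multiplication by elements outside $\ip$, its first two arrows lift to $a\colon X\to E$ and $b\colon E\to Y$ with $ba=0$. Then $b$ factors through a morphism $b'$ from the cone of $a$ to $Y$. By uniqueness of truncations, $b'_\ip$ is invertible. So the fibre $C$ of $b'$ is supported in $\supp E\setminus\{\ip\}$. By induction
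\[
E\in\{X\}*\{C\}*\{Y\}\subset\CU_\phi*\CU_\phi*\CF_\phi*\CF_\phi=\CU_\phi*\CF_\phi .
\]

Thus $(\CU_\phi,\CF_\phi)$ is a $t$-structure. The two classes of its fibre at $\ip$ are contained in $\CU(\ip)$ and $\CF(\ip)$, so its family of fibres is $\phi$. The inclusions at the end of the first paragraph show that it is the only $t$-structure with these fibres.
\end{proof}

\section{Algebraic fibres and silting complexes}\label{s3}

From now on $\Lambda$ is a Noether $R$-algebra and $\T=\Db(\md\Lambda)$.

\begin{para}\label{complete}
Fix a prime $\iq$. Let $(S,\idn)$ be the completion of $R_\iq$, and put $\Lambda_S=\Lambda\otimes_RS$. Base change identifies $\T(\iq)$ with the category $\Dfl(\Lambda_S)$ of complexes whose total cohomology has finite length. It also identifies morphisms between $X_\iq$ and objects of $\T(\iq)$ with the corresponding morphisms for $X\otimes_RS$. Let $K_n$ be the Koszul complex, in degrees $\leq0$, on the $n$-th powers of fixed generators of $\iq$.

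A perfect complex $M$ is \emph{silting} if $\Hom(M,M[i])=0$ for $i>0$ and $M$ generates the perfect complexes as a thick subcategory. Write $M\geq N$ if $\Hom(M,N[i])=0$ for $i>0$. Two silting complexes are \emph{equivalent} if each is a summand of a finite sum of copies of the other. The relation $\geq$ is a partial order on the set $\silt\Lambda_S$ of equivalence classes \cite[Theorem~2.11]{AI}.

Let $M$ be silting and $\Phi=\RHom(M,-)\colon\D(\Lambda_S)\to\D(S)$. By \cite[Theorem~1.3]{HKM}, the inverse images of $\D^{\leq0}$ and $\D^{>0}$ under $\Phi$ form a $t$-structure on $\D(\Lambda_S)$, and $\Hom(M,-)$ identifies its heart with the category of $\End(M)$-modules. Denote its truncations by $\tau_M^{\leq0}$ and $\tau_M^{>0}$. The functor $\Phi$ detects zero objects, and $Y\in\Dfl(\Lambda_S)$ if and only if $\Phi Y\in\Dfl(S)$. So this $t$-structure restricts to an algebraic $t$-structure $(\CU_M,\CF_M)$ on $\T(\iq)$.
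\end{para}

For finite-dimensional algebras the next statement is due to Koenig and Yang \cite{KY}. We include a proof in the form that we need, based on Rickard's construction \cite{Ri}.

\begin{prop}\label{ky}
The map $M\mapsto(\CU_M,\CF_M)$ is a bijection from $\silt\Lambda_S$ to the algebraic $t$-structures on $\T(\iq)$. Moreover, $\CU_N\subset\CU_M$ if and only if $M\geq N$.
\end{prop}

\begin{proof}
If $M\geq N$, the aisle of $\D(\Lambda_S)$ generated by $N$ lies in the one generated by $M$. Conversely, if $\CU_N\subset\CU_M$ then $N\otimes K_1\in\CU_M$, and $M\geq N$ by Nakayama's lemma. It remains to prove surjectivity.

Let $(\CU,\CF)$ be algebraic. The Grothendieck group of $\Dfl(\Lambda_S)$ has finite rank, so the heart has finitely many simple objects $L_j$. Hence $\CU\subset\D^{\leq c}$ for some $c$. Put $X_0=\bigoplus_jL_j$. Let $X_{n+1}$ be the fibre of the morphism
\[
X_n\longrightarrow\bigoplus_j\bigoplus_{l=1}^{n+1}L_j[l]^{e_{j,l}}
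\]
given by bases of the spaces $\Hom(X_n,L_j[l])$ over the division rings $\End(L_j)$. All the $X_n$ lie in $\CU$. The map $\Hom(X_n,L_j[l])\to\Hom(X_{n+1},L_j[l])$ is bijective for $l=0$ and zero for $1\leq l\leq n+1$. So the homological functor $h=\varinjlim\Hom(X_n,-)$ satisfies $h(L_j)=\End(L_j)$ and $h(L_j[l])=0$ for $l\neq0$. It follows that, for $Y\in\Dfl(\Lambda_S)$, the module $h(Y[l])$ has finite length. It vanishes exactly when the $l$-th cohomology of $Y$ for $(\CU,\CF)$ does.

Let $(-)^\vee$ be Matlis duality over $S$, and let $I$ be the homotopy colimit of the complexes $X_n^\vee$ of $\Lambda_S^{\mathrm{op}}$-modules. These are uniformly bounded below, so $\Hom(Y^\vee,I)\cong h(Y)$. The cohomology of $I$ is $\idn$-torsion, and hence so are the terms of its minimal injective resolution. Take $Y^\vee=\Lambda_S/\operatorname{rad}\Lambda_S$. We find that the socles of these terms have finite length and that almost all of them vanish. Therefore $I\cong M^\vee$ for a perfect complex $M$, and $h\cong\Hom(M,-)$ on $\Dfl(\Lambda_S)$. With $\Phi=\RHom(M,-)$, the classes $\CU$ and $\CF$ are defined by $\Phi Y\in\D^{\leq0}$ and $\Phi Y\in\D^{>0}$.

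The complex $M\otimes K_1$ is left orthogonal to $\CF$, so it lies in $\CU$. By Nakayama's lemma $\Phi M\in\D^{\leq0}$. To see that $M$ generates, let $Y_0$ be a shift of $\Lambda_S$ with $\Phi Y_0\in\D^{\leq0}$. Let $Y_{n+1}$ be the cone of a morphism $M^{e_n}[n]\to Y_n$ that is surjective on $\h^{-n}\Phi$. Then $\Phi Y_n\in\D^{\leq-n}$. So $Y_n\otimes K_1\in\CU[n]$, and $Y_n\in\D^{\leq c-n}$. For large $n$ the morphism $Y_0\to Y_n$ is zero. Thus $Y_0$ is a summand of its fibre, which is a finite extension of shifts of $M$.
\end{proof}

\begin{para}
A family is \emph{algebraic} if all its members are. It is then given by silting complexes $M_\iq$ over the completions of $\Lambda$. With $S$ as in \ref{complete}, put
\[
\Phi_\iq X:=\RHom(M_\iq,X\otimes_RS)\in\Db(\md S),\qquad
B_\iq(X):=\bigcup_{j>0}\supp_S\h^j(\Phi_\iq X).
\]
The set $B_\iq(X)$ is closed in $\spec(S)$. By Nakayama's lemma,
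\begin{equation}\label{Bkoszul}
B_\iq(X\kos s)=B_\iq(X)\cap\V(sS).
\end{equation}
\end{para}

\begin{lem}\label{formulas}
Consider an algebraic family, $X\in\T$ and $s\in R$.
\begin{enumerate}
\item A power of $s$ lies in $\ia_\iq(X)$ if and only if a power of $s$ kills $\h^j(\Phi_\iq X)$ for all $j>0$.
\item A power of $s$ lies in $\ib_\iq(X)$ if and only if a power of $s$ kills the local cohomology $\h^j_\idn(\Phi_\iq X)$ for all $j\leq0$.
\end{enumerate}
In particular, if $\supp X\subset\V(\ip)$, then $\ia_\iq(X)\subset\ip$ if and only if $B_\iq(X)$ contains a prime lying over $\ip$.
\end{lem}

\begin{proof}
Write $M=M_\iq$, $\Phi=\RHom(M,-)$ and $Y=X\otimes_RS$. Suppose that $Z\in\D(\Lambda_S)$ is such that $\Phi Z$ has bounded cohomology, killed by a power of $s$. Then $Z$ is a finite extension of shifts of objects of the heart, each killed by a power of $s$. So a power of $s$ kills $\mathrm{id}_Z$. Morphisms from $Y$ to $\CF_M$ factor through $\tau_M^{>0}Y$, and morphisms from $\CU_M$ to $Y$ factor through $\tau_M^{\leq0}\mathrm R\Gamma_\idn Y$. Since $\Phi$ commutes with $\mathrm R\Gamma_\idn$, both ``if'' statements follow.

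Suppose that $s^e\in\ia_\iq(X)$. Then $s^e$ kills the morphisms $Y\to\tau_M^{>0}(Y\otimes K_n)$. For $j>0$ it therefore kills the image of $\h^j(\Phi Y)$ in $\h^j(\Phi Y\otimes K_n)$. As $S$ is complete, $\h^j(\Phi Y)=\varprojlim_n\h^j(\Phi Y\otimes K_n)$. This proves (1).

For $j\leq0$ the objects $M\otimes K_n[-j]$ lie in $\CU_M$, and
\[
\h^j_\idn(\Phi Y)=\varinjlim_n\Hom(M\otimes K_n[-j],Y).
\]
This proves (2). Finally, by (1) the radical of $\ia_\iq(X)$ is the intersection of the contractions of the finitely many minimal primes of $B_\iq(X)$. If $\supp X\subset\V(\ip)$ all these contractions contain $\ip$, and the last assertion follows.
\end{proof}

The complex $M_\iq$ need not be defined over $R_\iq$. Its rigidity nevertheless forces the set $B_\iq(X)$ to behave like a union of branches of an algebraic subset.

\begin{lem}\label{descent}
If $B_\iq(X)$ contains a prime $P$ lying over $\ip$, then it contains a minimal prime of $\ip S$.
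\end{lem}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\iq$. Let $T$ be the localization of $S\otimes_RS$ at the maximal ideal generated by $\iq$. This ring need not be Noetherian. The two inclusions $i_1,i_2\colon S\to T$ are flat and local, and multiplication gives a surjection $\mu\colon T\to S$ with $\mu i_1=\mu i_2=\mathrm{id}$. Put $M_a=i_a^*M_\iq$ for $a=1,2$. These are perfect complexes over $\Lambda\otimes_RT$. We claim that $M_1\cong M_2$.

Since $T$ is flat over $R$, the module $\Lambda\otimes_RT$ is pseudo-coherent over $T$, and its derived base change along $\mu$ is $\Lambda_S$. Hence $H=\RHom(M_1,M_2)$ is pseudo-coherent over $T$, and
\[
H\lot_TS\cong\RHom(M_\iq,M_\iq)\in\D^{\leq0}.
\]
By Nakayama's lemma $H\in\D^{\leq0}$. So $\h^0(H)\otimes_TS\cong\End(M_\iq)$, and the identity of $M_\iq$ lifts to a morphism $M_1\to M_2$. Its cone is pseudo-coherent over $T$ and vanishes after base change along $\mu$. So the cone is zero, which proves the claim.

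Now $i_a^*\Phi_\iq X\cong\RHom(M_a,X\otimes_RT)$. Therefore, for a prime $Q$ of $T$, we have $i_1^{-1}Q\in B_\iq(X)$ if and only if $i_2^{-1}Q\in B_\iq(X)$. Take $Q$ minimal over $i_1(P)T$. By going down, $i_1^{-1}Q=P$. So $Q$ corresponds to a minimal prime of
\[
k(P)\otimes_RS=k(P)\otimes_{k(\ip)}(k(\ip)\otimes_RS).
\]
This ring is flat over $k(\ip)\otimes_RS$. Hence $i_2^{-1}Q$ is a minimal prime of $\ip S$, and it belongs to $B_\iq(X)$.
\end{proof}

\section{The weak Cousin condition for Noether algebras}\label{s4}

For $\ip\subset\iq$ put $(\Phi_\iq X)_\ip=\Phi_\iq X\otimes_RR_\ip$. This defines an exact functor on $\T_\ip$.

\begin{defn}
An algebraic family satisfies the \emph{weak Cousin condition} if, for all adjacent primes $\ip\subsetneq\iq$ and every simple object $X_\ip$ of the heart at $\ip$, the complex $(\Phi_\iq X)_\ip$ has cohomology only in degrees $-1$ and $0$.
\end{defn}

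\begin{rem}
For $\Lambda=R$, the complex $M_\iq$ is a free module placed in some degree $f(\iq)$. The simple object of the heart at $\ip$ is $k(\ip)[-f(\ip)]$, and the condition reads $f(\iq)-1\leq f(\ip)\leq f(\iq)$. It says that the sets $\{\ip\,;\,f(\ip)\geq i\}$ form a filtration by supports that satisfies the weak Cousin condition of \cite{AJS}.
\end{rem}

\begin{lem}\label{adjacent}
An algebraic family satisfies the weak Cousin condition if and only if $(\mathrm A_{\ip,\iq})$ and $(\mathrm A'_{\ip,\iq})$ hold for all adjacent primes $\ip\subsetneq\iq$.
\end{lem}

\begin{proof}
Fix an adjacent pair. The $t$-structure at $\ip$ is algebraic. So the weak Cousin condition for this pair says that $(\Phi_\iq-)_\ip$ takes $\CU(\ip)$ to $\D^{\leq0}$ and $\CF(\ip)$ to $\D^{\geq0}$. The first property is $(\mathrm A_{\ip,\iq})$, by Lemma~\ref{formulas}(1).

For the second, let $\supp X\subset\V(\ip)$ and put $H^j=\h^j(\Phi_\iq X)$. For any $x\in\iq\setminus\ip$ we have $\V(\ip S+xS)=\{\idn\}$. So there are exact sequences
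\[
0\to\h^1_{(x)}(H^{j-1})\to\h^j_\idn(\Phi_\iq X)\to\h^0_{(x)}(H^j)\to0 .
\]
Suppose that $(\Phi_\iq X)_\ip\in\D^{\geq0}$. For $j\leq0$ the module $H^{j-1}$ has finite length, and hence so does $\h^j_\idn(\Phi_\iq X)$. By Lemma~\ref{formulas}(2), a power of $x$ lies in $\ib_\iq(X)$.

Conversely, suppose that $\ib_\iq(X)\not\subset\ip$, and choose $x$ in this ideal. For $j\leq0$ the $x$-divisible module $\h^1_{(x)}(H^{j-1})$ is killed by a power of $x$, so it is zero. Then $H^{j-1}[1/x]$ is finitely generated over $S$, and it vanishes by Nakayama's lemma. Thus $(\Phi_\iq X)_\ip\in\D^{\geq0}$.
\end{proof}

\begin{prop}\label{transitive}
Let $R$ be universally catenary. If an algebraic family satisfies $(\mathrm A_{\ip,\iq})$ for all adjacent pairs, then it satisfies $(\mathrm A_{\ip,\iq})$ for all pairs $\ip\subsetneq\iq$.
\end{prop}

\begin{proof}
We use induction on $\hgt(\iq/\ip)$, which we may assume to be at least $2$. Suppose that $\supp X\subset\V(\ip)$, $X_\ip\in\CU(\ip)$ and $\ia_\iq(X)\subset\ip$. By Lemmas~\ref{formulas} and~\ref{descent}, the set $B_\iq(X)$ contains a minimal prime $P$ of $\ip S$. This prime lies over $\ip$.

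Choose $x\in\iq\setminus\ip$ and a prime $P'$ minimal over $P+xS$. The ring $S/\ip S$ is catenary, and it is equidimensional by Ratliff's theorem \cite[Theorem~31.7]{Ma}. Hence $\hgt(P'/\ip S)=1$. Put $\ip'=P'\cap R$. It contains $x$, so by going down the primes $\ip\subsetneq\ip'$ are adjacent. In particular $\ip'\subsetneq\iq$.

The ideal $\ia_{\ip'}(X)$ contains a power of $\ip$. By $(\mathrm A_{\ip,\ip'})$ it also contains an element outside $\ip$. Being contracted from $R_{\ip'}$, it contains a power of $\ip'$. Lemma~\ref{correction} gives $X'$ with $X'_\ip\cong X_\ip$ and $\ip'\notin\Sigma(X')$. Then $P\in B_\iq(X')$, and so $P'\in B_\iq(X')$.

Let $y_1,\dots,y_r$ generate $\ip'$, and put $Y=X'\kos y_1\kos\cdots\kos y_r$. Then $\supp Y\subset\V(\ip')$ and $\ip'\notin\Sigma(Y)$, so $Y_{\ip'}\in\CU(\ip')$. By \eqref{Bkoszul} we have $P'\in B_\iq(Y)$. Hence $\ia_\iq(Y)\subset\ip'$. This contradicts $(\mathrm A_{\ip',\iq})$, which holds by induction.
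\end{proof}

\begin{para}\label{duality}
Suppose that $R$ has a dualizing complex $D$. Then $R$ is universally catenary and has finite dimension \cite[Chapter~V]{RD}. The functor $\RHom_R(-,D)$ is an $R$-linear equivalence
\[
\Db(\md\Lambda)^{\mathrm{op}}\simeq\Db(\md\Lambda^{\mathrm{op}}).
\]
It takes a family for $\Lambda$ to a \emph{dual family} for $\Lambda^{\mathrm{op}}$, whose aisles are the images of the classes $\CF(\ip)$. The dual of an algebraic family is algebraic. The primed conditions for a family are the unprimed conditions for its dual.
\end{para}

\begin{thm}\label{stanley}
Let $R$ be a commutative Noetherian ring with a dualizing complex and let $\Lambda$ be a Noether $R$-algebra. For an algebraic family $\phi$ the following are equivalent:
\begin{enumerate}
\item $\phi$ is the family of fibres of a $t$-structure on $\Db(\md\Lambda)$, necessarily unique;
\item $\phi$ satisfies the weak Cousin condition and the generic conditions.
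\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{main}, assertion (1) says that $\phi$ is admissible. So (1) implies (2), by Lemma~\ref{adjacent}. Conversely, the weak Cousin condition gives both annihilation conditions for adjacent pairs. Proposition~\ref{transitive}, applied to $\phi$ and to its dual, gives them for all pairs.
\end{proof}

We now show that finite length cannot be weakened to the ascending chain condition.

\begin{prop}\label{kronecker}
Let $k$ be a field, $R=k[[x,y]]$, and $\Lambda$ the path algebra over $R$ of the Kronecker quiver. There is a family of bounded $t$-structures with Noetherian hearts that satisfies the generic conditions and the annihilation conditions for all adjacent pairs, but does not come from a $t$-structure on $\Db(\md\Lambda)$.
\end{prop}

\begin{proof}
The tilting bundle $\CO\oplus\CO(1)$ identifies $\T$ with $\Db(\coh\mathbb P^1_R)$. Let $\im=(x,y)$. Put $\CU(\ip)=\T(\ip)\cap\D^{\leq\hgt\ip}$, where degrees refer to cohomology sheaves. The hearts are Noetherian. By \ref{devissage} it suffices to test the conditions at $\ip$ on objects $X=\mathcal G[-j]$, with $\mathcal G$ a coherent sheaf supported over $\V(\ip)$. We may assume that all elements of $R\setminus\ip$ act injectively on $\mathcal G$.

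If $j\leq\hgt\ip$, then $\Sigma(X)=\varnothing$ for degree reasons. Let $j>\hgt\ip$, let $\ip\subsetneq\iq$ be adjacent, and let $U\in\CU(\iq)$. Then $U\in\D^{\leq j}$, so $\Hom(U,X_\iq)=\Hom(\mathcal H^jU,\mathcal G_\iq)$. This vanishes because $\mathcal H^jU$ is $\iq$-torsion. Thus $\Sigma'(X)$ is empty if $\ip\neq0$, and is contained in $\{\im\}$ if $\ip=0$. This proves the generic conditions and the conditions for adjacent pairs.

Let $Z\subset\mathbb P^1_R$ be the blow-up of $\spec(R)$ at $\im$, with exceptional curve $E$. Put $X=\CO_Z[-1]$. Its localization at the zero ideal lies in $\CF(0)$. The inclusion $\CO_Z\subset\CO_Z(nE)$ has a connecting morphism
\[
\epsilon_n\colon(\CO_Z(nE)/\CO_Z)[-2]\longrightarrow X,
\]
whose source lies in $\CU(\im)$. An element $s\in R$ kills $\epsilon_n$ if and only if $s\colon\CO_Z\to\CO_Z$ extends to $\CO_Z(nE)$. This means that $s\in\h^0(Z,\CO_Z(-nE))=\im^n$. Hence $\ib_\im(X)=0$, and $(\mathrm A'_{0,\im})$ fails.
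\end{proof}

\section{The classification over algebras with silting-discrete fibres}\label{s5}

\begin{para}\label{hyp}
A finite-dimensional algebra $A$ is \emph{silting-discrete} if all the intervals
\[
\silt_nA:=\{M\in\silt A\,;\,A[-n]\geq M\geq A[n]\}
\]
are finite. This property passes to $A^{\mathrm{op}}$. It descends from $A\otimes\kappa$ to $A$ for a field extension $\kappa$, since base change embeds one poset in the other.

Let $M=\bigoplus M_i$ be silting, with pairwise nonisomorphic indecomposable summands. The \emph{left mutation} $\mu_iM<M$ replaces $M_i$ by the cone of a left approximation $M_i\to M'$ of $M_i$ by finite sums of the other summands. If $M>N$, then $\mu_iM\geq N$ for some $i$ \cite[Proposition~2.36]{AI}. So for silting-discrete $A$, every element of $\silt_nA$ is reached from $A[-n]$ by finitely many left mutations inside $\silt_nA$.

Up to Theorem~\ref{discrete} we assume that $R$ has a dualizing complex and that $\Lambda$ is projective as an $R$-module. We also assume that its geometric fibres $\Lambda\otimes_R\overline{k(\ip)}$ are silting-discrete. Put $\Lambda(\ip)=\Lambda\otimes_Rk(\ip)$. For an algebra that is finite and free over a complete local ring, reduction modulo the maximal ideal is an isomorphism of silting posets \cite[main theorem]{Gn}. So an algebraic family is the same as an element of $\prod_\ip\silt\Lambda(\ip)$. We call it \emph{bounded} if it lies in $\prod_\ip\silt_n\Lambda(\ip)$ for some $n$. Equivalently,
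\[
\T(\ip)\cap\D^{\leq-n}\subset\CU(\ip)\subset\D^{\leq n}\quad\text{for all }\ip .
\]
The algebra $\Lambda^{\mathrm{op}}$ satisfies the same hypotheses. The dual of a bounded family is bounded, because $D$ is a bounded complex of injectives.
\end{para}

The next lemma adapts an argument used for finite-dimensional algebras in \cite{AMY} and \cite{PSZ}.

\begin{lem}\label{allalgebraic}
Every bounded $t$-structure $(\CU,\CF)$ on $\T(\iq)$ is algebraic.
\end{lem}

\begin{proof}
There are finitely many simple $\Lambda_S$-modules, so $\T(\iq)\cap\D^{\leq-n}\subset\CU\subset\D^{\leq n}$ for some $n$. The set of $M\in\silt\Lambda_S$ with $\CU\subset\CU_M\subset\D^{\leq n}$ is finite and nonempty. Let $M$ be minimal in it, and suppose that $\CU\neq\CU_M$.

Choose $Y\in\CF\setminus\CF_M$. Its lowest nonzero cohomology $H$ with respect to $(\CU_M,\CF_M)$ lies in a degree $j\leq0$. Let $L$ be a simple subobject of $H$. For $U\in\CU$ we have
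\[
\Hom(U,L)\subset\Hom(U,H)=\Hom(U,Y[j])=0 .
\]
Let $M_i$ be the indecomposable summand of $M$ corresponding to $L$. The $\End(M)$-module $\Hom(M,U)$ has no simple quotient of type $i$, so it is generated by its components $\Hom(M_l,U)$ with $l\neq i$. Hence the approximation $M_i\to M'$ induces a surjection $\Hom(M',U)\to\Hom(M_i,U)$. It follows that $U\in\CU_{\mu_iM}$. This contradicts the minimality of $M$.
\end{proof}

\begin{lem}\label{spread}
Fix $\ip$ and $n$. There are an element $s\notin\ip$, a domain $C$ that is a finite extension of $(R/\ip)_s$, and a finite set $\CN$ of silting complexes over $\Lambda\otimes_RC$ with the following property. If $\kappa$ is the algebraic closure of the residue field of a prime of $C$, then every element of $\silt_n(\Lambda\otimes_R\kappa)$ is represented by $N\otimes_C\kappa$ for some $N\in\CN$.
\end{lem}

\begin{proof}
Let $K=\overline{k(\ip)}$. Consider the finitely many elements of $\silt_n(\Lambda\otimes K)$, represented without repeated summands, together with their indecomposable summands and the triangles defining their left mutations. The field $K$ is the filtered union of rings $C$ of the stated form. So these data are defined over some $C$, as are finitely many triangles and retractions that exhibit each of these silting complexes as a generator. This gives a set $\CN$, which we take to contain $(\Lambda\otimes C)[\pm n]$.

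The complexes $\RHom$ between the objects involved are perfect over $C$. After inverting a nonzero element of $R/\ip$, their cohomology modules are free. Their formation then commutes with all base changes. So the members of $\CN$ and their mutations are silting, and they satisfy the same order relations over $\kappa$ as over $K$.

Let $N=N_1\oplus\dots\oplus N_t\in\CN$. The algebra $\End(N\otimes K)$ maps onto $K^t$ with nilpotent kernel, and the projections onto the $N_i$ go to the standard idempotents. After a further inversion, $\End(N)$ maps onto $C^t$ in the same way. Hence the $N_i\otimes\kappa$ are indecomposable and pairwise nonisomorphic. We may also assume that each approximation $N_i\to N'$ induces surjections $\Hom(N',N_j)\to\Hom(N_i,N_j)$, for $j\neq i$, over $C$. It then does so over $\kappa$.

Thus the left mutations of $N\otimes\kappa$ are the specializations of those of $N$. Such a mutation stays in $\silt_n$ over $\kappa$ exactly when it does over $K$. In that case it is equivalent over $K$ to a member of $\CN$, and therefore also over $\kappa$. The lemma follows from \ref{hyp}, by induction on the number of mutations.
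\end{proof}

\begin{prop}\label{generic}
A bounded algebraic family that satisfies the weak Cousin condition satisfies the generic conditions.
\end{prop}

\begin{proof}
By the proof of Theorem~\ref{stanley}, all the annihilation conditions hold. By duality it suffices to prove $(\mathrm G_\ip)$. Let $\supp X\subset\V(\ip)$ and $X_\ip\in\CU(\ip)$. Let $n$ bound the family, and take $s$, $C$ and $\CN$ from Lemma~\ref{spread}. For $N\in\CN$ put
\[
W_N:=\bigcup_{j>0}\supp_C\h^j\bigl(\RHom(N,X\lot_RC)\bigr).
\]
The complex here is pseudo-coherent, so $W_N$ is closed. After inverting a further element, we may assume that each $W_N$ is either empty or all of $\spec(C)$. We claim that $\Sigma(X)\subset\V(s)$.

Let $\iq\supsetneq\ip$ with $s\notin\iq$. Let $\widehat C$ be the completion of $C$ at a prime over $\iq$, and let $\kappa$ be the algebraic closure of its residue field. There is a local homomorphism $S\to\widehat C$. Choose $N\in\CN$ such that $N\otimes\kappa$ is equivalent to $M_\iq\otimes\kappa$. By Nakayama's lemma, each of the silting complexes $N\otimes_C\widehat C$ and $M_\iq\otimes_S\widehat C$ is $\geq$ the other. So they are equivalent. Computing morphisms from both to $X\lot_R\widehat C$, we see that $W_N$ and $B_\iq(X)$ have the same inverse image in $\spec(\widehat C)$.

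If $W_N=\spec(C)$, a prime of $\widehat C$ over the zero ideal of $C$ gives a prime of $B_\iq(X)$ over $\ip$. By Lemma~\ref{formulas} this contradicts $(\mathrm A_{\ip,\iq})$. Hence $W_N=\varnothing$, and the closed set $B_\iq(X)$ misses $\idn$. So it is empty, and $\iq\notin\Sigma(X)$.
\end{proof}

\begin{thm}\label{discrete}
Let $R$ be a commutative Noetherian ring with a dualizing complex. Let $\Lambda$ be an $R$-algebra that is finitely generated and projective as an $R$-module and has silting-discrete geometric fibres. Taking fibres defines a bijection between:
\begin{enumerate}
\item bounded $t$-structures on $\Db(\md\Lambda)$;
\item bounded families in $\prod_\ip\silt\Lambda(\ip)$ that satisfy the weak Cousin condition.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\CU,\CF)$ be a bounded $t$-structure. Its fibres are bounded, hence algebraic by Lemma~\ref{allalgebraic}. They satisfy the weak Cousin condition by Theorem~\ref{stanley}. We have $\Lambda[n]\in\CU$ for large $n$, so $\CF\subset\D^{>-n}$. The same argument for $\Lambda^{\mathrm{op}}$, together with \ref{duality}, gives $\CU\subset\D^{\leq n}$ for large $n$. So the family is bounded.

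Conversely, a family $\phi$ as in (2) comes from a unique $t$-structure, by Proposition~\ref{generic} and Theorem~\ref{stanley}. If $n$ bounds $\phi$, then $\T\cap\D^{\leq-n}\subset\CU_\phi$ and $\T\cap\D^{>n}\subset\CF_\phi$. So this $t$-structure is bounded.
\end{proof}

\begin{ex}
Let $G$ be a finite group with cyclic Sylow subgroups. Its group algebras over fields are symmetric and of finite representation type, hence silting-discrete \cite{Ai}. A bounded $t$-structure on $\Db(\md\ZZ G)$ therefore amounts to an integer $f(V)$ for each irreducible $\QQ G$-module $V$, and a class $M_\ell\in\silt\ZZ_\ell G$ for each prime $\ell$. The only constraint is that the constituents of $V\otimes\QQ_\ell$ may occur in $\h^j(M_\ell\otimes\QQ)$ only for $j=f(V)$ and $j=f(V)+1$. Boundedness is automatic: for $\ell\nmid|G|$, the complex $M_\ell$ is a sum of projective modules placed in those degrees.
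\end{ex}

\begin{para}\label{quiver}
For Dynkin quivers we can also list the unbounded $t$-structures. Let $Q$ be such a quiver. For each positive root there is a $\ZZ Q$-lattice whose reduction to any field is the corresponding indecomposable module. The groups $\Hom$ and $\Ext^1$ between these lattices are free \cite{CB}. Let $\mathcal E$ be the set of their shifts. For $E,E'\in\mathcal E$ and complexes $A,B$ of $R$-modules,
\begin{equation}\label{kunneth}
\RHom_{RQ}(E\otimes A,E'\otimes B)\cong\RHom_{\ZZ Q}(E,E')\lot_\ZZ\RHom_R(A,B),
\end{equation}
and the first factor is a finite sum of shifts of $\ZZ$.

Let $\Ais(Q)$ be the set of subsets $\CX\subset\mathcal E$ with $\CX[1]\subset\CX={}^\perp(\CX^\perp)$, where orthogonals are taken in $\mathcal E$. Over a field $k$, each object of $\Db(\md kQ)$ receives nonzero morphisms from only finitely many indecomposables. So by \cite{KV} the set $\Ais(Q)$ parametrizes the $t$-structures on $\Db(\md kQ)$, for every $k$. Fushimi \cite[Theorem~4.1 and Proposition~6.1]{Fu} proves that closure under extensions is a bijection from the $t$-structures on $\Db(\md k(\ip)Q)$ to those on the fibre $\T(\ip)$ of $\Db(\md RQ)$. A family is therefore a map $f\colon\spec(R)\to\Ais(Q)$. The classes $\CU(\ip)$ and $\CF(\ip)$ are the extension closures of $f(\ip)\otimes k(\ip)$ and $f(\ip)^\perp\otimes k(\ip)$.
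\end{para}

\begin{thm}\label{dynkin}
Let $R$ be a commutative Noetherian ring with a dualizing complex and let $Q$ be a Dynkin quiver. The $t$-structures on $\Db(\md RQ)$ correspond bijectively to the maps $f\colon\spec(R)\to\Ais(Q)$ such that
\[
f(\iq)[1]\subset f(\ip)\subset f(\iq)\quad\text{for all adjacent primes }\ip\subsetneq\iq .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{main} we must show that these are the admissible families. Suppose that the inclusions hold. Then $f(\iq)[h]\subset f(\ip)\subset f(\iq)$ whenever $\ip\subset\iq$ and $h=\hgt(\iq/\ip)$. For $E\in f(\ip)$, formula \eqref{kunneth} gives $\Sigma(E\otimes R/\ip)=\varnothing$. Let $\omega$ be a dualizing complex for $R/\ip$, shifted so that $\omega_\ip\cong k(\ip)$. Then $\RHom_{R_\iq}(k(\iq),\omega_\iq)$ need not be concentrated in one degree, so we bound it from below. The complex $\omega_\iq$ has local cohomology only in degree $h$ \cite[Chapter~V]{RD}, and therefore $\RHom_{R_\iq}(k(\iq),\omega_\iq)\in\D^{\geq h}$. For $E\in f(\iq)$ and $E'\in f(\ip)^\perp$ we have $\RHom_{\ZZ Q}(E,E')\in\D^{>-h}$. So \eqref{kunneth} gives $\Sigma'(E'\otimes\omega)=\varnothing$. By \ref{devissage} the family is admissible.

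Conversely, let $f$ be admissible and let $\ip\subsetneq\iq$ be adjacent. Put $A=(R/\ip)_\iq$ and choose $x\in\iq\setminus\ip$. If $f(\ip)\not\subset f(\iq)$, there are $E\in f(\ip)$ and $E'\in f(\iq)^\perp$ with $\Hom(E,E')\neq0$. By \eqref{kunneth}, the module $\Hom(E\otimes A,E'\otimes A/x^nA)$ has $A/x^nA$ as a summand for all $n$. So $\ia_\iq(E\otimes R/\ip)\subset\ip$, contrary to $(\mathrm A_{\ip,\iq})$.

If $f(\iq)[1]\not\subset f(\ip)$, there are $E\in f(\iq)$ and $E'\in f(\ip)^\perp$ with $\Hom(E[1],E')\neq0$. Then $\Hom(E\otimes A/x^nA,E'\otimes A)$ has $\Ext^1_{R_\iq}(A/x^nA,A)$ as a summand. This module contains a copy of $A/x^nA$, generated by the class of the sequence $0\to A\xrightarrow{x^n}A\to A/x^nA\to0$. So $\ib_\iq(E'\otimes R/\ip)\subset\ip$, contrary to $(\mathrm A'_{\ip,\iq})$.
\end{proof}

\begin{rem}
If $Q$ has one vertex, then $\Ais(Q)=\ZZ\cup\{\pm\infty\}$. In this case Theorem~\ref{dynkin} is the classification of $t$-structures on $\Db(\md R)$ in \cite[Theorem~6.9 and Corollary~6.11]{AJS}.
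\end{rem}

\end{document}
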